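\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\es}{\,\lrcorner\,}
\newcommand{\we}{\wedge}
\newcommand{\f}{\varphi}

\newtheorem{ede}{Definition}[section]
\newtheorem{epr}[ede]{Proposition}
\newtheorem{ath}[ede]{Theorem}
\newtheorem{elem}[ede]{Lemma}

\title[Twistor forms on K\"ahler manifolds: a short proof]
{A short proof of the structure theorem for twistor forms
on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Moroianu and Semmelmann expresses twistor forms on compact
K\"ahler manifolds, up to parallel forms, through special 2--forms. We give
a short proof of this theorem, based on the K\"ahler identities and the
Lefschetz decomposition. Its main step is a local identity between an exact
and a coexact form. Neither curvature nor Weitzenb\"ock formulas are used.
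\end{abstract}

\maketitle

\section{Introduction}

A vector field on a Riemannian manifold is conformal when its covariant
derivative consists only of a skew--symmetric part and a trace part. The
same condition makes sense for differential forms of any degree. Its
solutions are called {\it twistor forms}, or conformal Killing forms, and
the coclosed ones are the {\it Killing forms}. These notions go back to
K.~Yano \cite{yano}, S.~Tachibana \cite{ta} and T.~Kashiwada \cite{ka}; see
\cite{uwe} for the general theory.

On a compact K\"ahler manifold $M^{2m}$ there are no non--parallel Killing
forms of degree at least two, by a result of S.~Yamaguchi \cite{yama}.
Non--parallel twistor forms do exist, and their structure was determined by
A.~Moroianu and U.~Semmelmann \cite[Thm.~3.10]{ms}. If $2\le p\le 2m-2$ and
$p\ne m$, such a $p$--form $u$ has even degree $p=2k$, and up to a parallel
form it equals
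$$
L^{k-1}\f\;-\;\tfrac{m-p}{p(m^2-1)}\,L^kf .
$$
Here $L$ is multiplication by the K\"ahler form, $\f$ is a {\it special}
2--form and $f$ is its {\it generalized trace}. This remains true for $p=m$
if $Ju$ is parallel, where the complex structure $J$ acts on forms as a
derivation. The theorem links twistor forms to the Hamiltonian 2--forms of
\cite{acg}. Building on it, P.-A.~Nagy and U.~Semmelmann \cite{ns} later
settled the middle degree for $m\ge3$.

The hardest part of the proof in \cite{ms} is to show that $Ju$ is parallel.
An elimination among six second order expressions in $u$ shows that the
contraction of $Ju$ with the K\"ahler form is harmonic. Weitzenb\"ock
formulas and the holonomy invariance of their curvature term make this
contraction parallel, and the result is then combined with the one for
$*u$. The extension of this step to K\"ahler foliations by S.~D.~Jung
\cite{jung} follows the same route. We know of no other proof of the theorem.

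In this article we replace that part by the identity
$$
\tfrac1{p+1}\,d\delta^cu\;+\;\tfrac1{2m-p+1}\,\delta d^cu\;=\;0 ,
$$
which holds on every K\"ahler manifold in the degrees $p\ne m$ above and takes
a few lines to prove. On a compact manifold both terms vanish, and it follows
at once that $Ju$ is harmonic. Our second observation is that this is
already enough. When $Ju$ is harmonic, two contractions of the twistor
equation become pointwise relations between $du$ and $\delta u$, and these
determine the shape of $\nabla u$.

Several ideas are taken from \cite{ms}: the two contractions, the plan of
studying $Ju$ first, and the use of an eigenvalue equation to locate $du$ in
the Lefschetz decomposition. The orthogonality of exact and coexact forms is
used there too, and it drives the short proof of Yamaguchi's theorem in
\cite[Lemma~4.2]{bms}. No result of these papers is assumed below.


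\section{Twistor forms on Riemannian manifolds}

Let $(M^n,g)$ be a Riemannian manifold with Levi-Civita connection $\nabla$.
The metric is used to regard vectors as 1--forms, and $\{e_i\}$ is a local
orthonormal frame. Thus $d=\sum e_i\we\nabla_{e_i}$ and
$\delta=-\sum e_i\es\nabla_{e_i}$.

\begin{ede}
A $p$--form $u$ is a {\em twistor form} if there are a $(p+1)$--form $a$ and
a $(p-1)$--form $b$ such that, for every vector $X$,
\begin{equation}\label{tw}
\nabla_Xu\;=\;X\es a\;+\;X\we b .
\end{equation}
\end{ede}

Inserting (\ref{tw}) in the formulas for $d$ and $\delta$ gives
\begin{equation}\label{ab}
du=(p+1)\,a,\qquad \delta u=-(n-p+1)\,b,\qquad\mbox{hence}\quad
da=0,\quad\delta b=0 .
\end{equation}
So (\ref{tw}) is equivalent to the usual equation
$\nabla_Xu=\frac1{p+1}X\es du-\frac1{n-p+1}X\we\delta u$. The letters $a$ and
$b$ keep this meaning throughout. On an oriented manifold the Hodge star
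exchanges $X\we$ and $X\es$ up to sign, so $*u$ is a twistor form whenever
$u$ is.


\section{Twistor forms on K\"ahler manifolds}

From now on $(M,g,J)$ is a K\"ahler manifold of dimension $n=2m$, with
K\"ahler form $\omega=\frac12\sum e_i\we Je_i$, so that $X\es\omega=JX$. We
use the parallel operators
$$
L=\omega\we\,,\qquad \Lambda=\tfrac12\sum Je_i\es e_i\es\,,\qquad
J=\sum Je_i\we e_i\es\;=\;-\sum e_i\we Je_i\es\,,
$$
as well as $d^c=\sum Je_i\we\nabla_{e_i}$ and its formal adjoint
$\delta^c=-\sum Je_i\es\nabla_{e_i}$.

We need two groups of textbook facts (cf.\ \cite[\S1.2, \S3.1]{huy}). The
first consists of the K\"ahler identities
\begin{gather}
[J,d]=d^c,\qquad [J,d^c]=-d,\qquad [J,\delta]=\delta^c,\qquad
[J,\delta^c]=-\delta,\label{k1}\\
[L,\delta]=d^c,\qquad [d,\Lambda]=\delta^c,\qquad
[L,d]=[L,d^c]=[L,J]=0,\label{k2}\\
d^cd^c\;=\;dd^c+d^cd\;=\;d\delta^c+\delta^cd\;=\;\delta d^c+d^c\delta\;=\;0 .
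\label{k3}
\end{gather}
Moreover $\Delta=d\delta+\delta d=d^c\delta^c+\delta^cd^c$, and the operators
$\Delta$, $J$ and $*$ commute. In particular, on a compact manifold harmonic
forms are annihilated by $d$, $\delta$, $d^c$ and $\delta^c$.

The second group is linear algebra. The map $L^s$ is injective on $r$--forms
if $r+s\le m$. Writing $P^r$ for the bundle of {\it primitive} $r$--forms,
i.e.\ those in the kernel of $\Lambda$, the bundle of $r$--forms is the direct
sum of the subbundles $L^jP^{r-2j}$, $j\ge0$, and
\begin{equation}\label{lef}
\Lambda L^j\alpha\;=\;j\,(m-r+j+1)\,L^{j-1}\alpha
\qquad\mbox{for }\alpha\in P^{r-2j}.
\end{equation}

Let $u$ be a twistor $p$--form. Inserting (\ref{tw}) in the definitions of
$d^c$ and $\delta^c$ we get the two equations on which the proof rests:
\begin{align}
d^cu&\;=\;Ja-2Lb,\label{e1}\\
\delta^cu&\;=\;-2\Lambda a-Jb.\label{e2}
\end{align}

\begin{epr}\label{harm}
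Let $u$ be a twistor $p$--form on a compact K\"ahler manifold $M^{2m}$, with
$2\le p\le n-2$ and $p\ne m$. Then $Ju$ is harmonic.
\end{epr}

\begin{proof}
Passing to $*u$ if necessary, we may assume $2\le p<m$. Apply $d$, $d^c$ and
$\delta$ to (\ref{e1}), and $d$ to (\ref{e2}). By (\ref{ab})--(\ref{k3}) the
results are, in this order,
\begin{align}
-(p+1)\,d^ca&\;=\;-d^ca-2L\,db,\label{s1}\\
0&\;=\;Jd^ca-2L\,d^cb,\label{s2}\\
(n-p+1)\,d^cb&\;=\;J\delta a-\delta^ca+2\,d^cb,\label{s3}\\
-(p+1)\,\delta^ca&\;=\;-2\,\delta^ca-Jdb+d^cb.\label{s4}
\end{align}
Equations (\ref{s1}) and (\ref{s2}) give $2LJdb=p\,Jd^ca=2p\,Ld^cb$. Since
$p<m$, the map $L$ is injective on $p$--forms, so $Jdb=p\,d^cb$. Then
(\ref{s4}) reads $(p-1)\,\delta^ca=(p-1)\,d^cb$, that is,
\begin{equation}\label{key}
\delta^ca\;=\;d^cb .
\end{equation}
Now $\delta^ca=-\frac1{p+1}\,d\delta^cu$ is exact and
$d^cb=\frac1{n-p+1}\,\delta d^cu$ is coexact. As $M$ is compact, both vanish.
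Hence $Jdb=0$, and $J\delta a=0$ by (\ref{s3}). Therefore
\[
\Delta Ju\;=\;J\Delta u\;=\;(p+1)\,J\delta a-(n-p+1)\,Jdb\;=\;0 .\qedhere
\]
\end{proof}

The next statement includes the degree $p=m$.

\begin{epr}\label{shape}
Let $u$ be a twistor $p$--form on a compact K\"ahler manifold $M^{2m}$, with
$2\le p\le n-2$ and $Ju$ harmonic. If $p$ is odd, then $u$ is parallel. If
$p=2k$, there is a 1--form $\gamma$ such that
$$
a\;=\;-\tfrac1k\,L^k\gamma,\qquad b\;=\;L^{k-1}J\gamma .
$$
\end{epr}

\begin{proof}
The operators $d$, $d^c$, $\delta$, $\delta^c$ annihilate $Ju$, so (\ref{k1})
gives
$$
Jdu=d^cu,\qquad Jd^cu=-du,\qquad J\delta u=\delta^cu,\qquad
J\delta^cu=-\delta u .
$$
Thus $J^2a=-a$ and $J^2b=-b$, while (\ref{e1}) and (\ref{e2}) become
\begin{equation}\label{alg}
2Lb\;=\;-p\,Ja,\qquad 2\Lambda a\;=\;(n-p)\,Jb .
\end{equation}
Consequently $4L\Lambda a=2(n-p)JLb=p(n-p)\,a$. By (\ref{lef}), the operator
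$4L\Lambda-p(n-p)$ acts on $L^jP^{p+1-2j}$ as the scalar
$$
4j(m-p+j)-p(n-p)\;=\;(2j-p)(2j+n-p),
$$
which vanishes only for $2j=p$. If $p$ is odd, it follows that $a=0$. Then
$b=-J^2b=0$ by (\ref{alg}), so $u$ is parallel.

If $p=2k$, then $a$ is a section of $L^kP^1$. As $k+1\le m$, we have
$a=-\frac1kL^k\gamma$ for a unique 1--form $\gamma$. Now (\ref{lef}) gives
$2\Lambda a=-(n-p)L^{k-1}\gamma$. Hence $Jb=-L^{k-1}\gamma$ by (\ref{alg}),
and $b=-J^2b=L^{k-1}J\gamma$.
\end{proof}

It remains to translate this into the language of \cite{ms}. For a 1--form
$\gamma$ and a vector $X$ put
$$
S_X\gamma\;:=\;\gamma\we JX\;-\;J\gamma\we X\;-\;\tfrac2m\,\gamma(X)\,\omega .
$$
This 2--form is annihilated by $J$, so it has type $(1,1)$. It is primitive
because $\Lambda(Y\we Z)=g(JY,Z)$ and $\Lambda\omega=m$.

\begin{ede}
A primitive $(1,1)$--form $\f$ is {\em special} if there is a 1--form
$\gamma$ with $\nabla_X\f=S_X\gamma$ for all $X$. A {\em generalized trace}
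of $\f$ is a function $f$ with $df=\delta^c\f$.
\end{ede}

The following lemma and its proof are essentially those of
\cite[Lemma~3.8]{ms}.

\begin{elem}\label{trace}
A special form $\f$ satisfies $\delta^c\f=\frac{2(m^2-1)}m\,\gamma$. If $M$ is
compact and $m>2$, then $\f$ has a generalized trace.
\end{elem}

\begin{proof}
We have $d\f=\sum e_i\we S_{e_i}\gamma=-\frac{2(m+1)}mL\gamma$. The formula
follows from $\delta^c\f=-\Lambda d\f$ and $\Lambda L\gamma=(m-1)\gamma$.
Moreover $Ld\gamma=0$, so $\delta^c\f$ is closed if $m>2$. On a compact
manifold it is also $L^2$--orthogonal to the harmonic forms, since these are
$d^c$--closed. By the Hodge theorem it is exact.
\end{proof}

\begin{ath}[Moroianu--Semmelmann]\label{main}
Let $M$ be a compact K\"ahler manifold of dimension $n=2m$ and let $u$ be a
$p$--form, $2\le p\le n-2$. If $p=m$, assume that $Ju$ is parallel. For odd
$p$, the form $u$ is a twistor form if and only if it is parallel. For
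$p=2k$, it is a twistor form if and only if
\begin{equation}\label{result}
u\;=\;L^{k-1}\f\;-\;\tfrac{m-p}{p(m^2-1)}\,L^kf\;+\;\mbox{parallel form}
\end{equation}
for some special 2--form $\f$ with generalized trace $f$.
\end{ath}

For $p=m$ the term containing $f$ is absent. This covers the case $m=2$, in
which no generalized trace is required. The parallel forms of odd degree are
left implicit in the statement in \cite{ms}.

\begin{proof}
For $p=2k$ and any 1--form $\gamma$, the Leibniz rule gives
$X\es L^k\gamma=k\,L^{k-1}(JX\we\gamma)+\gamma(X)\,\omega^k$, and therefore
\begin{equation}\label{leib}
X\es\bigl(-\tfrac1kL^k\gamma\bigr)\;+\;X\we L^{k-1}J\gamma
\;=\;L^{k-1}S_X\gamma\;+\;\bigl(\tfrac2m-\tfrac2p\bigr)\,\gamma(X)\,\omega^k .
\end{equation}
Put $c:=-\frac{m-p}{p(m^2-1)}$. By Lemma~\ref{trace}, a special form $\f$ and
its 1--form $\gamma$ satisfy
\begin{equation}\label{const}
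c\,\delta^c\f\;=\;\bigl(\tfrac2m-\tfrac2p\bigr)\,\gamma .
\end{equation}
So if $u$ is given by (\ref{result}), then $\nabla_Xu$ is the right hand side
of (\ref{leib}), and the left hand side shows that $u$ is a twistor form.
Parallel forms of any degree satisfy (\ref{tw}) with $a=0$ and $b=0$.

Conversely, let $u$ be a twistor form. Then $Ju$ is harmonic, by
Proposition~\ref{harm} if $p\ne m$ and by hypothesis if $p=m$.
Proposition~\ref{shape} settles the case of odd $p$. For $p=2k$ it shows that
$\nabla_Xu$ is given by (\ref{leib}) for some $\gamma$. Since $k+1\le m$, the
map $L^{k-1}$ is injective on 2--forms, so there is a unique decomposition
$$
u\;=\;L^{k-1}(\f+h\,\omega)\;+\;u_0 ,
$$
with $\f$ primitive of type $(1,1)$, $h$ a function, and $u_0$ pointwise
orthogonal to the image of the $(1,1)$--forms under $L^{k-1}$. This
decomposition is preserved by $\nabla$. Comparing with the right hand side of
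(\ref{leib}) we find
$$
\nabla_Xu_0=0,\qquad \nabla_X\f=S_X\gamma,\qquad
dh=\bigl(\tfrac2m-\tfrac2p\bigr)\gamma .
$$
Thus $u_0$ is parallel and $\f$ is special. If $m=2$, then $p=m$ and
$h\,\omega^k$ is parallel. If $m>2$, Lemma~\ref{trace} provides a generalized
trace $f$, and $(h-cf)\,\omega^k$ is parallel by (\ref{const}). In both cases
we obtain (\ref{result}).
\end{proof}


\section{Concluding Remarks}

The fact that $Ju$ is parallel for $p\ne m$, which precedes the theorem in
\cite[Cor.~3.2]{ms}, now follows from it, since $J$ annihilates the first two
terms of (\ref{result}). For $p=m$ we only used that $Ju$ is harmonic.

Each hypothesis has a visible role in Proposition~\ref{harm}. The condition
$p\ne m$ allows us to cancel $L$, the bounds on $p$ allow us to cancel $p-1$,
and compactness makes both sides of (\ref{key}) vanish. On a non--compact
manifold they need not vanish. For instance, let $x$ be the position vector
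field of $\mathbb C^m$ and $\eta$ a constant $p$--form. The well--known
twistor form $u=x\we(x\es\eta)-\frac12|x|^2\eta$ has $a=-x\we\eta$ and
$b=x\es\eta$, so that $\delta^ca=d^cb=J\eta$.

Finally, for $m>2$ the form $\psi=\f+\frac f{m^2-1}\,\omega$ satisfies
$\nabla_X\psi=\gamma\we JX-J\gamma\we X$ with $2\gamma=d\Lambda\psi$, so it
is a Hamiltonian 2--form in the sense of \cite{acg}. Up to a parallel form,
(\ref{result}) then reads $u=L^{k-1}\bigl(\psi-\frac1p(\Lambda\psi)\,\omega\bigr)$,
which is the formulation used in \cite{ns}.


\begin{thebibliography}{99}

\bibitem{acg} V.~Apostolov, D.~M.~J.~Calderbank, P.~Gauduchon,
{\it Hamiltonian 2--forms in K\"ahler geometry, I. General theory},
J. Differential Geom. {\bf 73} (2006), 359--412.

\bibitem{bms} F.~Belgun, A.~Moroianu, U.~Semmelmann,
{\it Killing forms on symmetric spaces},
Differential Geom. Appl. {\bf 24} (2006), 215--222; arXiv:math/0409104.

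\bibitem{huy} D.~Huybrechts,
{\it Complex Geometry. An Introduction}, Springer, Berlin, 2005.

\bibitem{jung} S.~D.~Jung,
{\it Transverse conformal Killing forms on K\"ahler foliations},
arXiv:1408.6907.

\bibitem{ka} T.~Kashiwada,
{\it On conformal Killing tensor},
Natur. Sci. Rep. Ochanomizu Univ. {\bf 19} (1968), 67--74.

\bibitem{ms} A.~Moroianu, U.~Semmelmann,
{\it Twistor forms on K\"ahler manifolds},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 2} (2003), 823--845.
All references to statements and proofs are to the version
arXiv:math/0204322.

\bibitem{ns} P.-A.~Nagy, U.~Semmelmann,
{\it Conformal Killing forms in K\"ahler geometry},
Illinois J. Math. {\bf 66} (2022); arXiv:2003.09184.

\bibitem{uwe} U.~Semmelmann,
{\it Conformal Killing forms on Riemannian manifolds},
Math. Z. {\bf 245} (2003), 503--527.

\bibitem{ta} S.~Tachibana,
{\it On conformal Killing tensor in a Riemannian space},
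T\^ohoku Math. J. (2) {\bf 21} (1969), 56--64.

\bibitem{yama} S.~Yamaguchi,
{\it On a Killing $p$--form in a compact K\"ahlerian manifold},
Tensor (N.S.) {\bf 29} (1975), 274--276.

\bibitem{yano} K.~Yano,
{\it Some remarks on tensor fields and curvature},
Ann. of Math. (2) {\bf 55} (1952), 328--347.

\end{thebibliography}

\end{document}
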